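# A short proof of the bispectrality of Laguerre type polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durán and de la Iglesia proved that Laguerre type polynomials satisfy higher-order recurrence relations, and that the only orthogonal families among them are those of Krall-Laguerre. We deduce both theorems from one observation: when $L_n^\alpha$ is expanded in Laguerre type polynomials, each coefficient agrees, from a known index on, with a polynomial in $n$. The proof needs only linear algebra and the Laguerre recurrence, and it covers every real $\alpha$. It also determines the whole algebra of recurrence relations.

**Keywords:** Bispectral polynomials; Laguerre polynomials; Krall polynomials; connection coefficients.

**AMS classification:** 42C05; 33C45; 33E30.

## 1. Introduction and results

The classical orthogonal polynomials solve two eigenvalue problems of order two: a differential equation in the variable and a difference equation in the degree. Bochner [2] showed that this property singles them out, and Krall [12] found the first orthogonal families that need a differential operator of higher order. Since the work of Duistermaat and Grünbaum [6], such pairs of problems have been called bispectral.

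Here a sequence of polynomials $(q_n)_n$, $\deg q_n=n$, is *bispectral* if it consists of eigenfunctions of a nonscalar differential operator and satisfies
$$
Q(x)q_n(x)=\sum_{j=-r}^{s}\gamma_{n,j}q_{n+j}(x),\qquad n\ge0, \tag{1.1}
$$
for a polynomial $Q$ of degree $s\geq 1$ and some $r$ independent of $n$. Polynomials with negative index are zero. The simplest instance is
$$
xq_n=\gamma_{n,1}q_{n+1}+\gamma_{n,0}q_n+\gamma_{n,-1}q_{n-1},\qquad n\ge 0. \tag{1.2}
$$
By Favard's theorem [5], $(q_n)_n$ is orthogonal, with nonzero norms, for a possibly signed measure on the real line exactly when (1.2) holds with $\gamma_{n,-1}\ne0$ for all $n\ge1$.

Fix $\alpha\in\mathbb R$, a set $G=\{g_1<\dots<g_m\}$ of positive integers, and real polynomials $\mathcal R_g$ of degree $g$, $g\in G$. Our only hypothesis is
$$
\Omega(n):=\det\big(\mathcal R_{g_l}(n-j)\big)_{l,j=1}^m\ne0,\qquad n=0,1,2,\dots \tag{1.3}
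$$
The *Laguerre type polynomials* are
$$
q_n(x)=\begin{vmatrix}
L_n^\alpha(x)&L_{n-1}^\alpha(x)&\cdots&L_{n-m}^\alpha(x)\\
\mathcal R_{g_1}(n)&\mathcal R_{g_1}(n-1)&\cdots&\mathcal R_{g_1}(n-m)\\
\vdots&\vdots&&\vdots\\
\mathcal R_{g_m}(n)&\mathcal R_{g_m}(n-1)&\cdots&\mathcal R_{g_m}(n-m)
\end{vmatrix}. \tag{1.4}
$$
Up to a common constant factor, they depend only on $\alpha$ and on the space
$$
V=\operatorname{span}\{\mathcal R_g:g\in G\}.
$$
A special role is played by the case where $\alpha$ is a positive integer and $V$ has the basis
$$
\binom{t+\alpha+h-1}{\alpha+h-1}+(h-1)!\sum_{l=0}^{h+\mu-m-1}\frac{(-1)^la_{h-l-1}}{(\alpha-l)_l}\binom{t+l}{l},\qquad h=1,\dots,m. \tag{1.5}
$$
Here $\mu=\min\{\alpha,m\}$, the $a_i$ are real, $(c)_l=c(c+1)\cdots(c+l-1)$, and empty sums are zero. For $\alpha\ge m$ one obtains the Krall-Laguerre polynomials [9], whose measure has the form
$$
x^{\alpha-m}e^{-x}\,dx+\sum_{h=0}^{m-1}M_h\delta_0^{(h)},\qquad x\ge 0. \tag{1.6}
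$$

The polynomials (1.4) are known to be eigenfunctions of a differential operator [7, 10]. Durán and de la Iglesia [8] proved two main results about them:

1. They satisfy (1.1), with $r=s$, for every nonzero multiple $Q$ of $x^{\max G+1}$. A smaller power suffices when $\alpha\in\{1,\dots,\max G\}$ ([8, Theorem 4.1 and Corollary 5.4]).
2. They satisfy (1.2) only in the case (1.5) ([8, Corollary 4.3 and Theorem 5.5]).

Their proof builds a nonsymmetric bilinear form for which $(q_n)_n$ is orthogonal on one side. When $\alpha\in\{1,\dots,\max G\}$ it needs a second form, of Sobolev type, and a binomial identity. The values $\alpha=0,-1,-2,\dots$ are not treated.

We obtain both results, for all real $\alpha$, from a single identity. Let $T$ be the difference operator of the Laguerre recurrence. For $k<n-\deg Q$, the coefficient of $q_k$ in $Qq_n$ is the determinant (1.4) with its first row replaced by the values of $Q(T)v_k$, for certain polynomials $v_k$ that span $V$. Consequently
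$$
Q\text{ admits a relation (1.1)}\iff Q(T)V\subset V. \tag{1.7}
$$
The first result is the case $Q(T)V=0$, and the second is the case $Q(x)=x$.

The closest earlier argument is due to Iliev [10, Section 3], who follows Grünbaum, Haine and Horozov [9]. The action of $T$ on binomial coefficients (Lemma 2.1 below) appears there, as does the description of (1.5), for $\alpha\ge m$, as a Jordan chain of $T$. Moreover, [10, Remark 3.1], which predates [8], sketches the existence of a higher-order recurrence from the fact that a power of $T$ annihilates $V$. That idea is his, and we use it. His setting is the Darboux factorization of bi-infinite matrices depending on a parameter $\varepsilon$, followed by the limit $\varepsilon\to0$, and the remark does not prove the second result. Our simplification is Lemma 3.1. It takes the place of the bilinear forms of [8] and of the factorization and limit of [10], and it gives both directions of (1.7) at once.

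Invariance conditions like (1.7) are familiar for Darboux transformations of differential operators [1, 11]. The dual basis used below is a standard tool of Maroni's approach to orthogonal polynomials. It also appears in the recent solution of the Bochner-Krall problem by Castillo and Shapiro [4], and in Castillo's extension to longer recurrences for $Q(x)=x$ [3]. We use none of these classifications.

Section 2 collects two elementary lemmas, and Section 3 contains the key identity. The two main results are Theorems 4.2 and 5.1. Section 4 also confirms two descriptions of the algebra of recurrence relations that were proposed in [8] on computational evidence. Section 6 is not needed for the main results. It derives the known differential equation from the same key lemma, so that both halves of bispectrality are proved here.

## 2. Preliminaries

The Laguerre polynomial $L_n^\alpha$ has leading coefficient $(-1)^n/n!$. For every real $\alpha$ and $n\ge 0$ (see [13, §5.1]),
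$$
xL_n^\alpha=-(n+1)L_{n+1}^\alpha+(2n+\alpha+1)L_n^\alpha-(n+\alpha)L_{n-1}^\alpha. \tag{2.1}
$$
This remains true for $n<0$, because the factor $n+1$ vanishes at $n=-1$.

We use two operators on sequences $f$ indexed by $\mathbb Z$, with values in $\mathbb R$ or $\mathbb R[x]$. The first is
$$
(Tf)(n)=(n+\alpha)\big(f(n)-f(n-1)\big)-(n+1)\big(f(n+1)-f(n)\big).
$$
The second, $(Bf)(n)$, is the determinant (1.4) with first row $f(n),\dots,f(n-m)$. Thus
$$
(Bf)(n)=\Omega(n)f(n)+\dots+(-1)^m\Omega(n+1)f(n-m). \tag{2.2}
$$
For the sequence $L=(L_n^\alpha)_{n\in\mathbb Z}$ we have $TL=xL$ and $(BL)(n)=q_n$. Hence $q_n$ has degree $n$ and leading coefficient $(-1)^n\Omega(n)/n!$, and every polynomial $Q$ satisfies
$$
Q(x)q_n=\big(BQ(T)L\big)(n). \tag{2.3}
$$

We identify a polynomial in $t$ with its sequence of values on $\mathbb Z$. Then $Bv=0$ for $v\in V$, since the rows of the determinant are dependent. Put $b_l(t)=\binom{t+l}{l}$ for $l\ge0$, and $b_{-1}=0$.

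**Lemma 2.1** (cf. [10, Section 3])**.** *For $l\ge0$ we have $Tb_l=(\alpha-l)b_{l-1}$.*

*Proof.* Substitute $b_l(t)-b_l(t-1)=b_{l-1}(t)$ and $(t+1)b_{l-1}(t+1)=(t+l)b_{l-1}(t)$ in the definition of $T$. ∎

**Lemma 2.2.** *Let $a\ge0$ be an integer and let $f$ be a real sequence with $(Bf)(n)=0$ for $n\ge a$. Then some $v\in V$ satisfies $f(n)=v(n)$ for all $n\ge a-m$.*

*Proof.* Since $\Omega(a)\neq0$, some $v\in V$ agrees with $f$ at $a-m,\dots,a-1$. We have $(B(f-v))(n)=0$ for $n\ge a$. By (2.2) and (1.3), $f-v$ then vanishes successively at $a,a+1,\dots$ ∎

## 3. Connection coefficients

The polynomials $q_n$, $n\geq 0$, form a basis of $\mathbb R[x]$. For $k\geq 0$, let $\lambda_k(p)$ be the coefficient of $q_k$ in the polynomial $p$, and set
$$
f_k(n)=\lambda_k(L_n^\alpha),\qquad n\in\mathbb Z.
$$
By comparing degrees, $f_k(n)=0$ for $n<k$ and $f_k(k)\ne0$.

**Lemma 3.1.** *For each $k\ge0$ there is $v_k\in V$ such that $f_k(n)=v_k(n)$ for $n>k-m$. The polynomials $v_0,\dots,v_{m-1}$ form a basis of $V$. If $Q$ has degree $s$, then*
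$$
\lambda_k(Qq_n)=\big(BQ(T)v_k\big)(n),\qquad n>k+s. \tag{3.1}
$$

*Proof.* Applying $\lambda_k$ to (2.3) gives
$$
\lambda_k(Qq_n)=\big(BQ(T)f_k\big)(n). \tag{3.2}
$$
For $Q=1$ this reads $(Bf_k)(n)=\delta_{n,k}$, so Lemma 2.2 with $a=k+1$ provides $v_k$. The right side of (3.2) involves only $f_k(n-s-m),\dots,f_k(n+s)$. When $n>k+s$ these are values of $v_k$, which proves (3.1). Finally, the matrix $(v_k(i))_{k,i=0}^{m-1}=(f_k(i))_{k,i=0}^{m-1}$ is triangular with nonzero diagonal, and $\dim V=m$. ∎

## 4. Recurrence relations

The criterion (1.7) can now be read off from (3.1).

**Theorem 4.1.** *Let $Q$ have degree $s$ and leading coefficient $\sigma$. A relation (1.1) holds if and only if $Q(T)V\subset V$. In that case one can take $r=s$, and*
$$
\begin{aligned}
\gamma_{n,s}&=(-1)^s\sigma\,(n+1)_s\,\frac{\Omega(n)}{\Omega(n+s)},&& n\ge0,\\
\gamma_{n,-s}&=(-1)^s\sigma\,(n-s+\alpha-m+1)_s\,\frac{\Omega(n+1)}{\Omega(n-s+1)},&& n\ge s.
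\end{aligned} \tag{4.1}
$$

*Proof.* If $Q(T)V\subset V$, then (3.1) gives $\lambda_k(Qq_n)=0$ for $k<n-s$. This is (1.1) with $r=s$.

Conversely, assume (1.1) and fix $k$. The left side of (3.1) vanishes for large $n$. By Lemma 2.2, the polynomial $Q(T)v_k$ agrees with an element of $V$ at all large integers, so it belongs to $V$. Since the $v_k$ span $V$, we get $Q(T)V\subset V$.

The first formula in (4.1) follows by comparing leading coefficients. For the second, put $k=n-s$ and $w=f_k-v_k$, so that $w(i)=0$ for $i>k-m$. Since $Bv_k=BQ(T)v_k=0$, we may replace $f_k$ by $w$ in (3.2), both for $1$ and for $Q$. Only the term in $w(k-m)$ survives:
$$
\begin{aligned}
1&=(Bw)(k)=(-1)^m\Omega(k+1)\,w(k-m),\\
\gamma_{n,-s}&=(BQ(T)w)(n)=(-1)^{m+s}\sigma\,\Omega(n+1)\,w(k-m)\prod_{i=0}^{s-1}(n-m-i+\alpha).
\end{aligned}
$$
Dividing the second equation by the first finishes the proof. ∎

The first main result follows. For $n<s$ the coefficient $\gamma_{n,-s}$ multiplies the zero polynomial, and we set it equal to $1$.

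**Theorem 4.2.** *Let $\alpha\in\mathbb R$, assume (1.3), and put*
$$
\rho=\begin{cases}\max\{\alpha,\ \max G-\alpha+1\},&\alpha\in\{1,\dots,\max G\},\\ \max G+1,&\text{otherwise.}\end{cases}
$$
*For every nonzero $p\in\mathbb R[x]$, with $s=\rho+\deg p$, we have*
$$
x^\rho p(x)q_n(x)=\sum_{j=-s}^s\gamma_{n,j}q_{n+j}(x),\qquad n\ge0.
$$
*The coefficient $\gamma_{n,s}$ never vanishes. Neither does $\gamma_{n,-s}$, unless $\alpha$ is an integer smaller than $m$. In that case it vanishes exactly for $\max\{s,m-\alpha\}\le n<m-\alpha+s$.*

*Proof.* Lemma 2.1 gives $T^{l+1}b_l=0$. If $\alpha$ is a positive integer and $l\ge\alpha$, it also gives $T^{l-\alpha+1}b_l=0$. Hence $T^\rho b_l=0$ for $l\le\max G$, and so $T^\rho V=0$. Now apply Theorem 4.1. ∎

**Remark 4.3.** In [8, Theorem 4.1] all integers $\alpha\le\max G$ are excluded. As $\max G\ge m$, that theorem is contained in Theorem 4.2, including the nonvanishing of both extreme coefficients.

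Theorem 4.2 also gives [8, Corollary 5.4], where the exponent is $\max\{m,\rho\}$. For $1\le\alpha<m$, the assertion $\gamma_{n,-s}\ne0$ in that corollary must be understood for large $n$. Indeed, this coefficient is uniquely determined for $n\ge s$, and it vanishes at $n=m-\alpha+s-1$.

The rest of this section is not used later. Let $\mathcal A$ be the set of polynomials $Q$, constants included, that admit a relation (1.1). By Theorem 4.1,
$$
\mathcal A=\{Q\in\mathbb R[x]:Q(T)V\subset V\}.
$$
This yields [8, Theorem 4.2 and Corollary 4.4].

**Corollary 4.4.** *Let $\alpha\notin\{1,\dots,\max G\}$. If $Q\in\mathcal A$ vanishes to order exactly $u$ at $0$, then $g-u\in G$ for all $g\in G$ with $g\ge u$. If $G$ consists of consecutive integers, then $\mathcal A=\mathbb R+x^{\max G+1}\mathbb R[x]$.*

*Proof.* By Lemma 2.1, the element $Q(T)\mathcal R_g$ of $V$ has degree exactly $g-u$. For the second claim, apply this to $Q-Q(0)$, with $Q$ nonconstant. If $1\le u\le\max G$, then $g=\max\{u,g_1\}$ lies in $G$ while $g-u<g_1$, a contradiction. The reverse inclusion is Theorem 4.2. ∎

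**Remark 4.5.** The two algebras proposed in [8] can now be found by hand. Write $Q=\sum_k\sigma_kx^k$. Only $\sigma_1,\dots,\sigma_{\rho-1}$ can be constrained.

(a) In [8, Remark 4.5] the polynomials are $\mathcal R_1=t-1$, $\mathcal R_2=t^2+1$ and
$$
\mathcal R_5=t^5+t^4+t^3+1=120b_5-336b_4+336b_3+\cdots,
$$
with $\alpha\notin\{1,\dots,5\}$, so $\rho=6$. Corollary 4.4 forces $\sigma_1=\sigma_2=0$, and only the condition $Q(T)\mathcal R_5\in V$ remains. Modulo $V$ we have $b_1\equiv b_2\equiv2$, and $1\notin V$. Lemma 2.1 therefore turns the condition into
$$
4(\alpha^2-9\alpha-1)\sigma_3+4(\alpha-2)(\alpha-4)(\alpha+9)\sigma_4=5(\alpha-1)(\alpha-2)(\alpha-4)(\alpha-5)\sigma_5.
$$

(b) At the end of [8, Section 5] one has $\alpha=1$, $\mathcal R_1=t+2$, $\mathcal R_2=t^2$ and $\mathcal R_4=t^4+1$, so $\rho=4$. Since $T\mathcal R_4$ has degree $3$, we need $\sigma_1=0$. The operator $T^2$ annihilates $\mathcal R_1$ and $\mathcal R_2$. Modulo $V$ we have $b_1\equiv-1$ and $b_2\equiv-2$, whence
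$$
T^2\mathcal R_4=144b_2-120b_1\equiv-168,\qquad T^3\mathcal R_4=-144b_1\equiv144.
$$
The only remaining condition is $7\sigma_2=6\sigma_3$.

Both answers agree with those proposed in [8].

## 5. Three-term recurrence relations

For the second main result we have to decide when $V$ is invariant under $T$.

**Theorem 5.1.** *Let $\alpha\in\mathbb R$ and assume (1.3). The sequence $(q_n)_n$ satisfies (1.2) if and only if $\alpha$ is a positive integer and $V$ has a basis of the form (1.5). In that case $a_{m-\mu}\ne0$. The sequence is orthogonal with respect to a measure if and only if, in addition, $\alpha\ge m$, and it is then orthogonal with respect to (1.6) for suitable $M_h$.*

*Proof.* By Theorem 4.1, (1.2) is equivalent to $TV\subset V$. By Lemma 2.1, $T\mathcal R_g$ has degree exactly $g-1$ unless $g=\alpha$. So invariance implies $g-1\in G$ for every $g\in G$ other than $\alpha$, that is,
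$$
G=\{\alpha,\alpha+1,\dots,\alpha+m-1\}.
$$
A basis (1.5) also forces this $G$, so we may assume it. By elimination, $V$ has a unique basis
$$
U_h=b_{\alpha+h-1}+(h-1)!\,S_h,\qquad \deg S_h<\alpha,\quad h=1,\dots,m.
$$
With $U_0=S_0=0$, Lemma 2.1 gives
$$
TU_h+(h-1)U_{h-1}=(h-1)!\,(TS_h+S_{h-1}).
$$
The right side has degree less than $\alpha$, so it lies in $V$ only if it is zero. Thus $TV\subset V$ is equivalent to $S_{h-1}=-TS_h$ for $h=1,\dots,m$, that is, to
$$
T^mS_m=0,\qquad S_h=(-T)^{m-h}S_m\quad(1\le h\le m). \tag{5.1}
$$
The polynomials $e_l=(-1)^lb_l/(\alpha-l)_l$, $0\le l<\alpha$, satisfy $-Te_l=e_{l-1}$, where $e_{-1}=0$. So the first condition in (5.1) says that $S_m=\sum_{l=0}^{\mu-1}a_{m-l-1}e_l$ for some real numbers $a_i$. The second then says that
$$
S_h=\sum_{l=0}^{h+\mu-m-1}a_{h-l-1}e_l .
$$
This is exactly (1.5). If $a_{m-\mu}=0$, then $U_{m-\mu+1}=b_{\max\{\alpha,m\}}$ vanishes at $-1,\dots,-m$, contrary to $\Omega(0)\ne0$.

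Next, (4.1) gives
$$
\gamma_{n,-1}=-(n+\alpha-m)\,\Omega(n+1)/\Omega(n).
$$
This is nonzero for all $n\ge1$ exactly when $\alpha\ge m$, so Favard's theorem settles the question of orthogonality.

Finally, let $\alpha\ge m$. The orthogonality functional is a multiple of $\lambda_0$. Since $T$ is nilpotent on the $m$-dimensional space $V$, Lemma 3.1 gives
$$
\lambda_0(x^mL_n^\alpha)=(T^mf_0)(n)=(T^mv_0)(n)=0,\qquad n\ge1.
$$
Hence $\lambda_0(x^mp)=c\int_0^\infty p(x)x^\alpha e^{-x}dx$ for all polynomials $p$, and $c\neq0$ because $\lambda_0(x^mq_m)\ne0$. So $\lambda_0/c$ differs from $x^{\alpha-m}e^{-x}dx$ by a functional vanishing on $x^m\mathbb R[x]$, which is (1.6). ∎

## 6. Differential equations

We close with a direct verification of the differential equation. The operator is the one constructed in [7]; see also [10, Theorem 4.1]. Write $\partial=d/dx$ and $N=-x\partial^2-(\alpha+1-x)\partial$. We need the classical formulas [13, §5.1]
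$$
NL_n^\alpha=nL_n^\alpha,\qquad \partial L_n^\alpha=-\sum_{i=0}^{n-1}L_i^\alpha. \tag{6.1}
$$
Let $\Omega_j(k,t)$ be the determinant $\Omega(k)$ with its $j$th column replaced by $(\mathcal R_{g_l}(t))_l$. It is a polynomial in $k$ and $t$, and Cramer's rule gives
$$
\sum_{j=1}^m\Omega_j(k,t)\,v(k-j)=\Omega(k)\,v(t),\qquad v\in V. \tag{6.2}
$$

**Theorem 6.1.** *Let $P$ be a polynomial with $P(t)-P(t-1)=\Omega(t)$, and write $\sum_{j=1}^m\Omega_j(u+j,t)=\sum_{a,b}c_{a,b}u^at^b$. Then the differential operator*
$$
D=P(N)+\sum_{a,b}c_{a,b}\,N^a\,\partial\,N^b
$$
*satisfies $Dq_n=P(n)q_n$ for all $n\ge0$.*

*Proof.* By (6.1),
$$
DL_n^\alpha=P(n)L_n^\alpha-\sum_{i=0}^{n-1}\sum_{j=1}^m\Omega_j(i+j,n)L_i^\alpha .
$$
For $i<n<i+j$ the determinant $\Omega_j(i+j,n)$ has two equal columns. Putting $k=i+j$, we therefore get
$$
DL_n^\alpha=P(n)L_n^\alpha-\sum_{k=1}^{n}\sum_{j=1}^m\Omega_j(k,n)L_{k-j}^\alpha .
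$$
Apply $\lambda_l$ with $l\le n$. For $k\le l$ the inner sum has degree less than $l$ and contributes $0$. For $k>l$ it contributes $\Omega(k)f_l(n)$, by Lemma 3.1 and (6.2). Hence
$$
\lambda_l(DL_n^\alpha)=\Big(P(n)-\sum_{k=l+1}^n\Omega(k)\Big)f_l(n)=P(l)\,\lambda_l(L_n^\alpha).
$$
For $l>n$ the first and last expressions both vanish. So $\lambda_l\circ D=P(l)\lambda_l$ for every $l$, which means that $Dq_n=P(n)q_n$. ∎

The operator $D$ is nonscalar because $P(1)-P(0)=\Omega(1)\neq0$. Together with Theorem 4.2, this shows that the polynomials (1.4) are bispectral for every real $\alpha$.
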